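# A least-squares proof of the reverse data-processing theorem, with a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorem 1 of Buscemi's *Comparison of Noisy Channels and Reverse Data-Processing Theorems* states that five conditions on a pair of quantum channels are equivalent. We give a short proof based on one observation: fit one channel by a post-processing of the other in the least-squares sense, and use the residual as the signal. This single operator gives both the ambiguity test and the coherence test. The only outside result used is Choi's theorem.

Conditions (i)–(iv) are proved equivalent exactly as stated. Condition (v), as printed, does not imply the others, even for binary classical channels. We determine exactly what it means, and show that it becomes equivalent to the others once its input state may vary in an arbitrarily small neighbourhood.

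## 1. Results

### Definitions

All systems are finite-dimensional, and a channel is a completely positive trace-preserving map. For Hermitian operators put $\langle X,Y\rangle=\operatorname{Tr}XY$ and $\|X\|^2=\langle X,X\rangle$. The adjoint of a map $\Lambda$ is defined by $\operatorname{Tr}[\Lambda^\dagger(Y)X]=\operatorname{Tr}[Y\Lambda(X)]$. We omit identities on untouched tensor factors.

For a system $R$ with a copy $\bar R$, let

$$\Omega=\sum_{i,j}|i\rangle\langle j|\otimes|i\rangle\langle j|,\qquad \Phi^+=\Omega/d_R .$$

For an ensemble $(p_u,\rho_u)$, and for a state $\rho$ on $\bar RB$, define

$$p_{\rm guess}=\max_{\text{POVMs }(P_u)}\sum_u p_u\langle P_u,\rho_u\rangle,\qquad q(\rho)=\max_{\text{channels }\mathcal D:B\to R}\langle\Omega,\mathcal D(\rho)\rangle .$$

The conditional min-entropies in [1] are $-\log_2p_{\rm guess}$ and $-\log_2q$ (see [2]). We work directly with $p_{\rm guess}$ and $q$.

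One channel is *less ambiguous* than another if, for every input ensemble, its output ensemble has at least as large a value of $p_{\rm guess}$. A channel $\mathcal N:A\to B$ is *more coherent* than $\mathcal N':A\to B'$ if

$$q\big(\mathcal N\Gamma(\varphi)\big)\ \ge\ q\big(\mathcal N'\Gamma(\varphi)\big)\tag{1}$$

for every system $R$, every pure state $\varphi$ on $\bar RR$ and every channel $\Gamma:R\to A$.

### Statements

Theorem 1 of [1] asserts that the following are equivalent.

- **(i)** $\mathcal N'=\Psi\mathcal N$ for some channel $\Psi:B\to B'$.
- **(ii)** For every system $C$, $\mathrm{id}_C\otimes\mathcal N$ is less ambiguous than $\mathrm{id}_C\otimes\mathcal N'$.
- **(iii)** For $C\cong B'$ and some channel $\mathcal M:C\to C$ that is invertible as a linear map, $\mathcal M\otimes\mathcal N$ is less ambiguous than $\mathcal M\otimes\mathcal N'$.
- **(iv)** $\mathcal N$ is more coherent than $\mathcal N'$.
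- **(v)** For $R\cong B'$ and $\varphi=\Phi^+$, inequality (1) holds for every entanglement-breaking (measure-and-prepare) channel $\Gamma$.

The implication (v)⇒(i) is false, so the theorem cannot be proved as printed. We prove the rest of it, together with the following repair.

- **(v′)** For $R\cong B'$ and all pure $\varphi$ in some neighbourhood of $\Phi^+$, inequality (1) holds for every entanglement-breaking channel $\Gamma$.

**Theorem A.** *Conditions (i), (ii), (iii), (iv) and (v′) are equivalent, and they imply (v).*

**Theorem B.** *Condition (v) holds if and only if some channel $\Psi:B\to B'$ satisfies $\mathcal N'(X)=\Psi\mathcal N(X)$ for all traceless $X$. This is strictly weaker than (i), already for classical channels with binary input and output.*

### Previous proofs

The equivalence (i)⇔(ii) is due to Chefles [4], building on Shmaya [3]. The noisy ancilla in (iii) goes back to Buscemi [5]. The simplest proofs I know follow one of two routes.

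1. **Statistical morphisms** [5, 6, 7]. A separation argument turns the guessing inequalities into a simulation of measurements. An informationally complete POVM and its dual basis then give a linear degrading map, which teleportation replaces by a channel. The paper [1] cites earlier work for (iii)⇒(i), and runs a second separation argument for coherence. That second argument has the gap identified in Section 3.

2. **Norm duality** (Jenčová [8]). This uses order-theoretic formulas for the diamond norm and its dual, the minimax theorem, and an identity between the dual norm and a guessing probability. A further reduction handles $\mathcal M$. This route gives (i)–(iv), and also a sharp approximate version that we do not attempt.

The implication (iv)⇒(i) also follows from the quantum majorization theorem of Gour et al. [9], which needs only separable test states. Thus (v′), without the restriction to a neighbourhood, is essentially known. Ganesan et al. [10] extend that theorem to von Neumann algebras using operator-space duality.

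### What is new

The proof below constructs one operator $H$, proves one inequality about it, and reads both hard implications off that inequality. It needs no measurement-simulation lemma, statistical morphism, extension argument, norm duality or minimax theorem.

Convexity enters once, through the elementary nearest-point inequality that underlies the separation theorem. Using the nearest point itself makes $H$ traceless, so the test states are automatically normalized. The tests and their gaps are explicit in terms of $H$. To my knowledge, Theorem B is also new.

Several devices are borrowed. The dense-coding ensemble and the averaging of a POVM in Step 2 are from [8, Proposition 2], of which we need only one direction. Adding a fixed background to make operators positive appears in [4, 7, 8], pulling back through $\mathcal M$ in [8], and the spanning family of states in [1].

## 2. Proof of Theorem A

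If (i) holds, a receiver of $\mathcal N$ can apply $\Psi$ and then any measurement or decoder designed for $\mathcal N'$. This gives (ii) and (iv). The implications (ii)⇒(iii) and (iv)⇒(v′)⇒(v) are specializations. It remains to prove (iii)⇒(i) and (v′)⇒(i).

Let $d=\dim B'$, let $C$ be a copy of $B'$, and take $R=B'$ and $\bar R=C$.

Choi's theorem [11] says that $\Theta\mapsto(\mathrm{id}\otimes\Theta)(\Omega)$ is a linear bijection from maps to operators, under which completely positive maps correspond to positive semidefinite operators. Also $\operatorname{Tr}_C(\mathrm{id}\otimes\Theta)(\Omega)=\Theta(I)$. Taking $\Theta=\Psi^\dagger$, we see that $\Psi\mapsto\Psi^\dagger(\Omega)$ is a bijection from the channels $B\to B'$ onto the compact convex set

$$\mathcal J=\{J\text{ on }CB:\ J\ge0,\ \operatorname{Tr}_CJ=I_B\}.$$

In particular, $q(\rho)=\max_{J\in\mathcal J}\langle J,\rho\rangle$ for every state $\rho$ on $CB$.

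### Step 1. The residual

Consider the compact convex set of Hermitian operators on $CA$

$$K=\{\mathcal N'^\dagger(\Omega)-\mathcal N^\dagger(J):\ J\in\mathcal J\}.$$

Its elements are the operators $(\mathcal N'-\Psi\mathcal N)^\dagger(\Omega)$, so (i) holds exactly when $0\in K$. Every $W\in K$ has $\operatorname{Tr}_CW=I_A-I_A=0$.

Let $H$ be the element of $K$ of least norm. For $W\in K$, the function $t\mapsto\|H+t(W-H)\|^2$ on $[0,1]$ is smallest at $0$. Its derivative there is therefore nonnegative:

$$\langle W,H\rangle\ \ge\ \|H\|^2\qquad\text{for all }W\in K.\tag{2}$$

We show that each of (iii) and (v′) forces $H=0$.

### Step 2. Condition (iii) forces $H=0$

For $u=(a,b)\in\mathbb Z_d^2$, define a unitary on $C$ by $U_u|j\rangle=e^{2\pi i bj/d}|j+a\rangle$. Since $\operatorname{Tr}U_u^\dagger U_v=d\,\delta_{uv}$, the $d^2$ operators $U_u\Omega U_u^\dagger/d$ form a projective measurement on $CB'$, the Bell measurement.

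Send the $d^2$ equally likely signals

$$\tau_u=\frac{I_{CA}}{d\,d_A}+\varepsilon\,\mathcal M^{-1}\big(U_uHU_u^\dagger\big).$$

These are states for small $\varepsilon>0$, because $\operatorname{Tr}H=0$ and $\mathcal M^{-1}$ preserves trace and Hermiticity.

The outputs of $\mathcal M\otimes\mathcal N$ are $\gamma+\varepsilon U_u\mathcal N(H)U_u^\dagger$, where the state $\gamma$ does not depend on $u$. Hence a POVM $(P_u)$ guesses $u$ with probability

$$\frac1{d^2}+\frac\varepsilon d\,\langle J_P,\mathcal N(H)\rangle,\qquad\text{where}\quad J_P=\frac1d\sum_uU_u^\dagger P_uU_u .$$

Here $J_P\in\mathcal J$, since $J_P\ge0$ and $\operatorname{Tr}_CJ_P=\frac1d\operatorname{Tr}_C\sum_uP_u=I_B$.

The same formula holds with $\mathcal N'$ in place of $\mathcal N$, and there the Bell measurement yields the operator $\Omega$ in place of $J_P$. Taking $P$ optimal for $\mathcal M\otimes\mathcal N$ and using (2), we get for this ensemble

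$$p_{\rm guess}(\mathcal M\otimes\mathcal N')-p_{\rm guess}(\mathcal M\otimes\mathcal N)\ \ge\ \frac\varepsilon d\,\big\langle\mathcal N'^\dagger(\Omega)-\mathcal N^\dagger(J_P),\,H\big\rangle\ \ge\ \frac\varepsilon d\,\|H\|^2 .$$

By (iii) the left side is at most $0$, so $H=0$.

### Step 3. Condition (v′) forces $H=0$

Choose states $\omega_1,\dots,\omega_m$ spanning the Hermitian operators on $A$, and let $\omega$ be their average. Write $H=\sum_kY_k\otimes\omega_k$ with each $Y_k$ Hermitian. For small $\varepsilon>0$ the operators $E_k=I/(md)+\varepsilon Y_k$ are positive definite, so

$$\tau=\sum_kE_k\otimes\omega_k=\frac{I_C}d\otimes\omega+\varepsilon H$$

is a state. Put $S=\sum_kE_k=I/d+\varepsilon\operatorname{Tr}_AH$, an operator on $C$ of trace one. The operators $F_k=S^{-1/2}E_kS^{-1/2}$ form a POVM. Define a pure state and a measure-and-prepare channel by

$$\varphi=(S^{1/2}\otimes I)\,\Omega\,(S^{1/2}\otimes I),\qquad \Gamma(X)=\sum_k\operatorname{Tr}[F_k^TX]\,\omega_k .$$

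Since $\operatorname{Tr}_R[(I\otimes F^T)\Omega]=F$, we have $\Gamma(\varphi)=\sum_kS^{1/2}F_kS^{1/2}\otimes\omega_k=\tau$. Moreover $\varphi\to\Phi^+$ as $\varepsilon\to0$, so (v′) applies to $\tau$ for small $\varepsilon$.

Use the identity decoder for $\mathcal N'(\tau)$ and an optimal $J\in\mathcal J$ for $\mathcal N(\tau)$. With $W=\mathcal N'^\dagger(\Omega)-\mathcal N^\dagger(J)$,

$$q(\mathcal N'(\tau))-q(\mathcal N(\tau))\ \ge\ \langle W,\tau\rangle\ =\ \varepsilon\langle W,H\rangle\ \ge\ \varepsilon\|H\|^2.\tag{3}$$

The equality uses $\operatorname{Tr}_CW=0$. By (v′) the left side is at most $0$, so $H=0$. ∎

## 3. Proof of Theorem B

The state $\varphi$ in Step 3 is maximally entangled only when $\operatorname{Tr}_AH=0$. The residual always satisfies $\operatorname{Tr}_CH=0$, but its other partial trace need not vanish. This is what condition (v) misses.

### Agreement on traceless operators implies (v)

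If $\mathcal N'$ and $\Psi\mathcal N$ agree on traceless operators, then

$$\mathcal N'(X)=\Psi\mathcal N(X)+\operatorname{Tr}[X]\,\Delta,\qquad \Delta=(\mathcal N'-\Psi\mathcal N)(I/d_A),\qquad\operatorname{Tr}\Delta=0 .$$

For any system $R$ and any channel $\Gamma:R\to A$, the state $\tau=\Gamma(\Phi^+)$ has marginal $I/d_R$ on $\bar R$. Therefore

$$\mathcal N'(\tau)=\Psi\mathcal N(\tau)+(I/d_R)\otimes\Delta .$$

The last term contributes nothing to the score of any decoder $\mathcal D$, since $\langle\Omega,I\otimes\mathcal D(\Delta)\rangle=\operatorname{Tr}\mathcal D(\Delta)=0$. Hence

$$q(\mathcal N'(\tau))=q(\Psi\mathcal N(\tau))\le q(\mathcal N(\tau)).\tag{4}$$

### Condition (v) implies agreement on traceless operators

Let $\Pi(W)=W-(\operatorname{Tr}_AW)\otimes I_A/d_A$. This is the orthogonal projection onto the Hermitian operators whose partial trace over $A$ vanishes. Now let $H$ be the element of least norm in the compact convex set $\Pi(K)$. As in Step 1,

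$$\langle W,H\rangle=\langle\Pi(W),H\rangle\ge\|H\|^2\qquad\text{for all }W\in K.$$

Step 3 used only that $H$ is Hermitian, is traceless and satisfies (2), so it applies to this $H$. This time $\operatorname{Tr}_AH=0$, so $S=I/d$ and $\varphi=\Phi^+$. Condition (v) and inequality (3) give $H=0$.

Thus $(\mathcal N'-\Psi\mathcal N)^\dagger(\Omega)=Y\otimes I_A$ for some channel $\Psi$ and some operator $Y$. Comparing blocks gives $(\mathcal N'-\Psi\mathcal N)^\dagger(|i\rangle\langle j|)=Y_{ij}I_A$. Consequently

$$\langle j|(\mathcal N'-\Psi\mathcal N)(X)|i\rangle=Y_{ij}\operatorname{Tr}X,$$

which vanishes for traceless $X$.

### Condition (v) does not imply (i)

Let $A$, $B$ and $B'$ be qubits, and let $\operatorname{diag}(X)$ be the diagonal part of $X$. Consider the two classical Z-channels

$$\mathcal N_s(X)=\tfrac12\operatorname{diag}(X)+\tfrac12\operatorname{Tr}[X]\,|s\rangle\langle s|,\qquad s=0,1.$$

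Take $\mathcal N=\mathcal N_0$ and $\mathcal N'=\mathcal N_1$. They agree on traceless operators. By (4) with $\Psi=\mathrm{id}$, condition (v) holds, with equality in (1).

Suppose $\mathcal N_1=\Psi\mathcal N_0$ for a channel $\Psi$. The inputs $|0\rangle\langle0|$ and $|1\rangle\langle1|$ give

$$\Psi(|0\rangle\langle0|)=I/2,\qquad\Psi(I/2)=|1\rangle\langle1| .$$

By linearity, $\Psi(|1\rangle\langle1|)=2|1\rangle\langle1|-I/2$, which has the eigenvalue $-\tfrac12$. This contradicts positivity, so (i) fails. ∎

### Remarks

**Larger systems or more general encodings do not repair (v).** Equation (4) holds for every $R$ and every channel $\Gamma$. The obstruction is the requirement that $\varphi$ be exactly maximally entangled, and (v′) relaxes only this.

**The uniform-prior statement in [1, Corollary 1(iii)] also fails.** For $n$ equally likely messages, an encoder $p(x|u)$ and a decoder $D(u|y)$, the success probability through $\mathcal N_s$ is

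$$\frac1{2n}\sum_{u,y}D(u|y)\,p(y|u)+\frac1{2n},$$

which does not depend on $s$. A nonuniform prior does separate the two channels. A bit with prior $(\tfrac13,\tfrac23)$, sent directly, is guessed with probability $\tfrac23$ through $\mathcal N_0$ and $\tfrac56$ through $\mathcal N_1$.

**The gap in [1].** The proof there turns Hermitian operators $Y^i$ into a POVM by the substitution

$$Y^i\mapsto\lambda^{-1}(Y^i-T+\nu I),\qquad T=\mu^{-1}\sum_jY^j .$$

Rescaling and adding $\nu I$ are harmless. Subtracting $T$, however, changes the two quantities being compared by $\sum_i\operatorname{Tr}[\Psi(\rho^i)T]$ and $\sum_i\operatorname{Tr}[\sigma^iT]$, in the notation of [1]. These need not be equal when $T$ is not a multiple of the identity. The theorem of [9] is unaffected, because its channels act on the reference system and can change that system's marginal.
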